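# Characterizing arbitrary models of classifiable theories by a finitary back and forth

Claude

*Autonomous unpublished manuscript*

## Introduction

The structure half of the main gap theorem describes a model of a countable classifiable theory (superstable, NDOP, NOTOP) by a tree of countable submodels. The model is therefore determined by its theory in $L_{\infty,\aleph_1}$ with dimension quantifiers ([Sh:c, XIII], [BeSh]). Harrington asked for a description of finitary character. Shelah [Sh:401] gave one for $\aleph_\epsilon$-saturated models, using the logic $L_{\infty,\aleph_\epsilon}(d.q.)$, which quantifies over algebraic closures of finite sets. Bouscaren and Hrushovski [BH] showed that this logic fails for arbitrary models, even those of a shallow $\aleph_0$-stable theory. The appendix of [Sh:401] poses a form of the problem that does not depend on the choice of a logic:

> $(*)$ Let $V_1\subseteq V_2$ be transitive models of ZFC with the same cardinals and the same reals. If two models of $T$ in $V_1$ are isomorphic in $V_2$, are they isomorphic in $V_1$?

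For classifiable $T$ the answer was known to be positive for $\aleph_\epsilon$-saturated models [Sh:401], and when $V_2$ has no new $\omega$-sequences of ordinals ([BLSh]; see also [Sh:1261, §0]). The second assumption removes exactly the difference between finitary and countable invariants. It fails, for example, for Prikry forcing.

Here we treat all models of all countable classifiable theories, deep or shallow.

**Theorem A** (see 1.5). *Two models are isomorphic if and only if there is a dimension preserving back and forth system between them in which each position consists of two finite tuples and a real.*

**Theorem B** (see 4.1). *The answer to $(*)$ is positive.*

A position for $L_{\infty,\aleph_\epsilon}$ also consists of two finite tuples and a real, the real coding an isomorphism of the algebraic closures. By [BH] this real carries too little information. We fix, arbitrarily and separately in the two models, a countable hull for each finite tuple. Our real describes an abstract *amalgam* of the two hulls. It does not say where either hull goes in the other model; the images are revealed one element at a time. For models of cardinality $\lambda$ there are at most $\lambda+2^{\aleph_0}$ positions, whereas there are $\lambda^{\aleph_0}$ countable subsets. The positions depend on the choice of hulls, but the existence of a system does not. The theorem of [Sh:401] does not assume NOTOP, so it is not a special case of ours.

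In §1 we state the criterion and collect what is needed about amalgams. Claims 1.10–1.12 and 1.14 belong to the calculus of [BeSh], [HHL1], [HHL2]; we prove the forms that we use. In §2 we define equivalences of rank $\alpha$ which see only what lies above a node, and prove an addition theorem for them. Both ideas are adapted from [Sh:401]. The central step is in §3: every sufficiently closed run through a system converges to an equivalence of every rank. Absoluteness follows in §4. The appendix shows that the assumption on reals is needed even for $\aleph_0$-stable theories.

Familiarity with forking, weight and orthogonality is assumed ([Sh:c, V], [Pi]).

**Notation.** $A\downarrow_B C$ denotes independence and $\perp$ orthogonality. $B$ is *dominated by $A$ over $N$* if $Y\downarrow_N A$ implies $Y\downarrow_N AB$ for every $Y$. "Countable" includes finite. $\mathfrak B$ always denotes a countable elementary submodel of $(\mathcal H(\chi),\in)$, with $\chi$ large.

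## §1 Arbitrary models

**1.1 Convention.** 1) $T$ is countable, complete and classifiable. We work in $\mathfrak C^{eq}$, and models are elementary submodels of it unless they are called abstract. "Prime" means constructible. Thus a prime model over $A$ is unique over $A$, and an elementary map from $A$ into a model extends to it.

2) $N\subseteq_{na}M$ means that $N\subseteq M$ and, for each finite $F\subseteq N$, every formula over $N$ with a solution in $M\setminus N$ has one in $N\setminus\operatorname{acl}(F)$. This relation is transitive. If $N\subseteq_{na}M$ and $N\subseteq K\subseteq M$, then $N\subseteq_{na}K$. If $N$ is an na-submodel of each member of a chain, it is one of the union. If $M\in\mathfrak B$, then $M\cap\mathfrak B\subseteq_{na}M$.

**1.2 Definition.** 1) A *point over $B$* is an element whose strong type over $B$ has weight one.

The $B$-independent sets of points are the independent sets of a pregeometry. [Why? Over an $\aleph_\epsilon$-saturated model independent from the given points over $B$, each of them is domination equivalent to a regular element.] We write $\dim(Y_1/Y_2)$ for the dimension of $Y_1$ modulo $Y_2$ in this pregeometry.

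2) A *colouring* of a set $X$ of points is a function $c:X\to\mathrm{Ord}$. Its *dimension function* $d(X,c)$ is given by
$$d_\xi=\dim\big(\{x:c(x)=\xi\}\,/\,\{x:c(x)<\xi\}\big).$$
Choosing for each $\xi$ a basis $Z_\xi$ of colour $\xi$ modulo the earlier colours gives a basis $\bigcup_\xi Z_\xi$ of $X$. We call it *adapted* to $c$.

3) $d\approx d'$ means that $d_\xi=d'_\xi$ for all but countably many $\xi$, and that both values are countable at the exceptional $\xi$.

**1.3 Definition.** 1) A *hull function* on $M$ assigns to each finite tuple $\bar a$ from $M$ a countable $H(\bar a)\subseteq_{na}M$ containing it, so that $H(\bar a)\subseteq H(\bar b)$ when $\bar a$ is an initial segment of $\bar b$. Every model has one.

2) Let $H^\ell$ be a hull function on $M^\ell$ for $\ell=1,2$. A *position* is a tuple $s=(\bar a^1,\bar a^2,L,u^1,u^2)$ such that:

- $\bar a^\ell$ is a finite tuple from $M^\ell$;
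- $L$ is an abstract countable model of $T$ with universe contained in $\omega_1$;
- $u^\ell:H^\ell(\bar a^\ell)\to L$ is elementary, and $u^1(\bar a^1)=u^2(\bar a^2)$.

We call this common image $\bar c_s$. Given enumerations of the hulls, $(L,u^1,u^2)$ is coded by a real.

3) $s\le t$ means that $\bar a^\ell_s$ is an initial segment of $\bar a^\ell_t$, that $u^\ell_s\subseteq u^\ell_t$, and that $L_s\subseteq_{na}L_t$.

4) $X^\ell_s$ is the set of elements of $M^\ell$ which are points over $\bar a^\ell_s$.

**1.4 Definition.** Let $F$ be a set of positions and $s$ a position.

1) Points $x^1\in X^1_s$ and $x^2\in X^2_s$ are *$F$-linked* if, for some $t\in F$ with $t\ge s$, they occupy the same place in $\bar a^1_t$ and $\bar a^2_t$, and the corresponding entry of $\bar c_t$ is independent from $L_s$ over $\bar c_s$.

2) $s$ is *$F$-good* if:

- (a) for $\ell=1,2$, each element of $M^\ell$ occurs in $\bar a^\ell_t$ for some $t\in F$ with $t\geq s$;
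- (b) each element of $L_s$ occurs in $\bar c_t$ for some $t\in F$ with $t\ge s$;
- (c) if colourings $c^\ell$ of $X^\ell_s$ give $F$-linked points the same colour, then $d(X^1_s,c^1)\approx d(X^2_s,c^2)$.

3) $F$ is a *finitary system* if it is nonempty and all its members are $F$-good.

The main theorem is the following.

**1.5 Theorem.** *Let $M^1,M^2$ be any models of $T$, with any hull functions. Then $M^1\cong M^2$ if and only if there is a finitary system. Moreover, if $s$ belongs to a finitary system, then some isomorphism takes $\bar a^1_s$ to $\bar a^2_s$.*

$$*\qquad*\qquad*$$

**Discussion.** A run through a system yields an isomorphism between countable submodels. To extend it we must compare what lies above corresponding points outside these submodels. Each such comparison requires a different run, and different runs place $L_s$ differently inside $M^\ell$. However, they all agree on the hull, which is a model. We shall show that what lies above a point depends only on the hull and on the abstract extension $L_s$. Information from different runs can then be combined.

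We quote two facts.

**1.6 Fact** ([BeSh]; see also [Pi, Ch. 8]). 1) If $N\subsetneq M$ are models, some element of $M$ has regular type over $N$.

2) If $N\subseteq_{na}M$ and $A\subseteq M$, there is $K\subseteq_{na}M$ containing $N\cup A$ and dominated by $A$ over $N$. It can be taken countable if $N\cup A$ is.

3) Suppose $N\subseteq K\subseteq M$ are models, $N\subseteq_{na}M$, $b\in M$, and $\operatorname{tp}(b/K)$ is regular and not orthogonal to $N$. Then there is $a\in M$ with $a\downarrow_NK$ whose type over $K$ is regular and not orthogonal to $\operatorname{tp}(b/K)$.

**1.7 Fact** ([Sh:c, X, XII], [BeSh]; for (2) see [HHL1, 2.3]). 1) If the models $N_i\supseteq N$ are independent over the model $N$, there is a prime model over $N\cup\bigcup_iN_i$. A regular type not orthogonal to it is not orthogonal to $N$ or to some $N_i$.

2) Consider a tree, of height at most $\omega$, of countable na-submodels of $M$. Suppose that the children of each node are independent over it, have weight one over it, and have types over it orthogonal to its parent, if there is one. Then the tree is independent. If it is a maximal such tree, then $M$ is prime and minimal over its union.

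We also use the following without comment, for $N$ a model.

- A prime model over $N\cup A$ is dominated by $A$ over $N$.
- Replacing the members of an independent family by sets they dominate preserves independence.
- If $N\subseteq C$ are models and $\operatorname{tp}(b/C)\perp N$, then $Cb$ is dominated by $C$ over $N$.
- A regular type which is not orthogonal to either of two independent extensions of $N$ is not orthogonal to $N$.
- Elementary maps which agree on $N$, and have independent domains and independent ranges (over $N$ and its image), have an elementary union.

**1.8 Claim.** *Let $B\subseteq B^*$ be countable and let $X$ be a set of points over $B$. Regard $X_*=\{x\in X:x\downarrow_BB^*\}$ as a set of points over $B^*$. Then $d(X,c)\approx d(X_*,c)$ for every colouring $c$.*

*Proof.* Take an $\aleph_\epsilon$-saturated $Q\supseteq B$ independent from $X\cup B^*$ over $B$. Over $Q$, the set $B^*$ is domination equivalent to a countable independent set $E$ of regular elements. A set $Z\subseteq X$ is a $B^*$-independent subset of $X_*$ exactly when, over $Q$, it is independent modulo $E$. So $X_*$ is obtained from $X$ by working modulo $E$ and deleting loops.

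Let $Z=\bigcup Z_\xi$ be an adapted basis of $X$. Choose $E_1\subseteq E$ maximal independent modulo $Z$, and a countable $Z^0\subseteq Z$ such that $Z^0\cup E_1$ spans $E$. Then $Z\setminus Z^0$ is independent modulo $Z^0\cup E$. The value of $d(X_*,c)$ at $\xi$ is $\dim(Z_\xi/E\cup\bigcup_{\zeta<\xi}Z_\zeta)$, which lies between $|Z_\xi\setminus Z^0|$ and $|Z_\xi|$. $\square_{1.8}$

**1.9 Claim.** *If $f:M^1\to M^2$ is an isomorphism, there is a finitary system $F_f$. Each pair $(\bar a,f(\bar a))$ is the pair of tuples of one of its members.*

*Proof.* Put $s\in F_f$ if there is an elementary $k:L_s\to M^1$ with $k(L_s)\subseteq_{na}M^1$, $ku^1_s=\mathrm{id}$ and $fku^2_s=\mathrm{id}$. For any $\bar a$, a copy of a countable na-submodel containing $H^1(\bar a)\cup f^{-1}(H^2(f\bar a))$ gives such a position. Given $s$ and $k$, we can in the same way append any $a\in M^1$ to $\bar a^1_s$, taking the new submodel to contain $k(L_s)$. This proves (a) and (b).

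It also shows that every $x\in X^1_s$ independent from $k(L_s)$ over $\bar a^1_s$ is linked to $f(x)$. Now $f$ maps the pregeometry of these points over $k(L_s)$ onto the corresponding pregeometry over $fk(L_s)$. Applying 1.8 on both sides gives (c). $\square_{1.9}$

Only superstability was used in 1.8 and 1.9. We now prepare the converse.

**1.10 Claim.** *Suppose $K\subseteq_{na}C$, $K\subseteq D$, $D\downarrow_KC$, and $D^+$ is prime over $D\cup C$, all four being models. Then $D\subseteq_{na}D^+$.*

*Proof.* Let $d\in D^+\setminus D$ satisfy $\varphi(x,n)$, where the finite tuple $n\in D$ includes a given finite set $F$. Since $D^+$ is dominated by $C$ over $D$, the element $d$ forks with $C$ over $D$. Enlarging $n$, we may assume that $dn$ forks with $C$ over $K$, and that $\theta(x,n,c)$ isolates $\operatorname{tp}(d/DC)$, with $c\in C$. For some $\psi(x,y,z)$, the $\psi$-definition of $\operatorname{tp}(dn/C)$ has a canonical parameter $e\in C\setminus K$. Write this definition as $\delta(z,e)$, where each $w$ is a canonical parameter for $\delta(z,w)$.

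Let $p(y)=\operatorname{tp}(n/K)$. Its definition scheme $d_p$ is over $K$ and also defines $\operatorname{tp}(n/C)$. Hence $(c,e)$ satisfies the following formula in $(v,w)$ over $K$:
$$(d_py)\big[\exists x\,\theta(x,y,v)\wedge\forall x(\theta(x,y,v)\to\varphi(x,y))\big]$$
$$\wedge\ \forall z\,(d_py)\,\forall x\big[\theta(x,y,v)\to(\psi(x,y,z)\leftrightarrow\delta(z,w))\big].$$
Choose a finite $F_0\subseteq K$ with $n\downarrow_{F_0}K$. As $K\subseteq_{na}C$, the formula has a solution $(c',e')$ in $K$ with $e'\notin\operatorname{acl}(F_0)$.

Take $d'\in D$ satisfying $\theta(x,n,c')$. Then $\varphi(d',n)$ holds, and $e'$ belongs to the canonical base of $\operatorname{tp}(d'n/K)$. If $d'$ were algebraic over $n$, this base would lie in $\operatorname{acl}(F_0)$. So $d'\notin\operatorname{acl}(F)$. $\square_{1.10}$

**1.11 Claim.** *Let $N\subseteq N_i\subseteq C_i\subseteq M$ be models, with the $C_i$ independent over $N$. Let $D\subseteq M$ be prime over $N\cup\bigcup N_i$.*

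1) *A construction of $D$ over $N\cup\bigcup N_i$ is one over $N\cup\bigcup C_i$, with the same isolating formulas.*

2) *Some $D^+\subseteq M$ is prime both over $D\cup\bigcup C_i$ and over $N\cup\bigcup C_i$. If $N_i\subseteq_{na}C_i$ for all $i$, we can have $D\subseteq_{na}D^+$.*

*Proof.* Let the index set be an ordinal $\delta$, and put $B_j=N\cup\bigcup_{i<j}C_i\cup\bigcup_{i\ge j}N_i$. We have $C_j\downarrow_{N_j}B_j$, so $\operatorname{tp}(C_j/B_j)$ is finitely satisfiable in $N_j$. By induction on $j'\ge j$, any formula over $B_j$ satisfied by a tuple from $B_{j'}$ is satisfied by one from $B_j$. By this Tarski–Vaught property, a construction over $B_j$ is one over $B_{j'}$ with the same formulas. This proves (1).

Build an increasing continuous chain of models $D_j\subseteq M$, with $D_0=D$ and $D_j$ prime over $B_j$, each construction extending the earlier ones. Given $D_j$, it is dominated by $B_j$ over $N_j$, so $D_j\downarrow_{N_j}C_j$. Let $D_{j+1}$ be prime over $D_j\cup C_j$. Then $D^+=D_\delta$ is as required, the last assertion following from 1.10. $\square_{1.11}$

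Let $N\subseteq_{na}M$ and $A\subseteq M$. A *component of $M$ at $A$ over $N$* is a maximal subset $C$ of $M$ containing $N\cup A$ and dominated by $A$ over $N$. By 1.6(2), $C\subseteq_{na}M$. By maximality, no element of $M\setminus C$ has type over $C$ orthogonal to $N$.

**1.12 Claim.** *Let $N\subseteq_{na}M$.*

1) *Suppose that $N\subseteq C_i\subseteq_{na}M$, the $C_i$ are independent over $N$, and:*

- *(a) every element of $M\setminus N$ forks with $\bigcup C_i$ over $N$;*
- *(b) no element of $M\setminus C_i$ has type over $C_i$ orthogonal to $N$.*

*Then no proper submodel of $M$ contains $N\cup\bigcup C_i$.*

2) *If $N\subseteq N_i\subseteq_{na}M$ and the $N_i$ are independent over $N$, then every $D\subseteq M$ prime over $N\cup\bigcup N_i$ is an na-submodel of $M$.*

3) *Suppose $N\subseteq N^*\subseteq K^*$ are na-submodels of $M$, $A\subseteq K^*$, $A\downarrow_NN^*$, and $A$ dominates $K^*$ over $N^*$. Let $K$ be a component of $K^*$ at $A$ over $N$. Then $K\downarrow_NN^*$, and $K^*$ is prime and minimal over $K\cup N^*$.*

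*Proof.* 1) Otherwise some $D\subsetneq M$ is prime over this union. Take $b\in M$ of regular type $q$ over $D$. If $q\not\perp N$, then 1.6(3) contradicts (a). If $q\perp N$, then $q\not\perp C_i$ for some $i$, and 1.6(3) applied to $C_i$ contradicts (b).

2) Add single elements of $M\setminus N$ to the family until it is maximal independent over $N$. Choose a component $C_i$ at each member, and put $N_i=N$ for the new indices. By (1), the model $D^+$ of 1.11(2) is $M$.

3) Independence follows from domination. We apply (1) inside $K^*$ to the pair $K,N^*$. If $b\in K^*$ and $b\downarrow_{N^*}A$, then $b\in N^*$ by domination. This gives (a), and also (b) for $N^*$, since $\operatorname{tp}(A/N^*)$ does not fork over $N$. Clause (b) holds for $K$ because it is a component. $\square_{1.12}$

**1.13 Definition.** All the models $N,K,S,\ldots$ here are countable na-submodels of $M$.

1) $(N^*,K^*)$ is a *base change* of $(N,K)$ if $N\subseteq K\cap N^*$, $K\downarrow_NN^*$, and $K^*$ is prime over $K\cup N^*$. By 1.12(2), any prime model over $K\cup N^*$ inside $M$ will do.

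2) $S\supseteq K$ is a *successor* of $K$ if it is dominated over $K$ by some $x\in S$ which is a point over $K$. For a regular type $p$, it is a *$p$-successor* if $\operatorname{tp}(S/K)\not\perp p$.

Every point over $K$ in $M$ lies in a successor. By weight one, each element of $S\setminus K$ is a point and dominates $S$ over $K$. A base change of a successor is a successor.

**1.14 Claim.** *Let $K\subseteq K^*$ be countable na-submodels of $M$, and let $p\not\perp K$ be regular.*

1) *Every $p$-successor $S^*$ of $K^*$ is a base change of a $p$-successor $S$ of $K$. If $x\in S^*\setminus K^*$ and $x\downarrow_KK^*$, we can have $x\in S$.*

2) *There is a finite $b\in K$ such that every $p$-successor $S$ of $K$ contains some $z\notin K$ with $z\downarrow_bK$.*

*Proof.* 1) An element $x$ as described exists by 1.6(1),(3), applied inside $S^*$. Use 1.12(3) with $A=\{x\}$.

2) We may assume that $p$-successors exist. Among their elements outside $K$, choose $x$ of least $R^\infty$-rank over $K$. Choose $\theta(v,b)\in\operatorname{tp}(x/K)$ of that rank.

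Let $S$ be a $p$-successor and $y\in S\setminus K$. Since $\operatorname{tp}(y/K)\not\perp\operatorname{tp}(x/K)$, some $e\in\operatorname{dcl}(Ky)\setminus K$ is $\theta$-internal over $K$ [Pi, §7.4]. That is, $e=G(d,\bar z)$, where $G$ is a $K$-definable function, $d\downarrow_Ke$, and $\bar z$ is a tuple of solutions of $\theta$. By finite satisfiability we can take $d\in K$, and then $\bar z$ in $S$. Some entry $z$ of $\bar z$ is outside $K$. By the choice of $x$, its rank over $K$ is that of $\theta$. Hence $z\downarrow_bK$. $\square_{1.14}$

## §2 Equivalences and their addition

In this section a map $h:K\to K'$ is an isomorphism between countable na-submodels of two models $M,M'$. These may be equal and are part of the data. For regular $p\not\perp K$, the image $h(p)$ is well defined up to non-orthogonality.

**2.1 Definition.** 1) For $N\subseteq_{na}K$, an *enlargement of $K$ over $N$* is a countable $K^+\subseteq_{na}M$ containing $K$ and dominated by $K$ over $N$.

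2) By induction on $\alpha$, we call $h$ an *$\alpha$-equivalence over $N$* if for every $\beta<\alpha$:

- (a) $h$ extends to a $\beta$-equivalence over $N$ on each enlargement of $K$ over $N$, and likewise for $h^{-1}$;
- (b) $D_\beta(h,p)$ holds for every regular $p$ with $p\not\perp K$ and $p\perp N$.

3) The statement $D_\beta(h,p)$ is defined as follows. Let $\operatorname{Suc}(h,p)$ be the disjoint union of the set of $p$-successors of $K$ in $M$ and the set of $h(p)$-successors of $K'$ in $M'$. Two members are *$\beta$-similar* if some $\beta$-equivalence over the base ($K$ or $K'$) maps one onto the other and extends the appropriate one of $\mathrm{id}_K,\mathrm{id}_{K'},h,h^{-1}$. A subset is *$\beta$-closed* if it is closed under $\beta$-similarity.

$D_\beta(h,p)$ says that for all $\beta$-closed $\Lambda_1,\Lambda_2$, the cardinal
$$\dim(\Lambda_1/\Lambda_2)+\aleph_0$$
is the same on the two sides. Here a set of successors stands for the set of points lying in them.

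4) *Global $\alpha$-equivalence* is defined by the same induction. In (a) we allow every countable na-submodel containing $K$ and ask for a global $\beta$-equivalence. In (b) we allow every regular $p\not\perp K$. The meaning of $D_\beta$ is unchanged.

5) An *$\infty$-equivalence* of either kind is a map which is an $\alpha$-equivalence for all $\alpha$.

Both notions become stronger as $\alpha$ grows. By induction, they include the identity maps of submodels of a fixed $M$, and are closed under inverses and composition. [For $D_\beta$ of a composite, close $\Lambda_1,\Lambda_2$ under similarity in the disjoint union of all three sides. This adds nothing on the two outer sides.] In particular, similarity is an equivalence relation.

**2.2 Claim.** *Let $h^*:K^*\to K'^*$, $K\subseteq_{na}K^*$ and $h=h^*{\restriction}K$.*

1) *If $(N^*,K^*)$ is a base change of $(N,K)$, then $h^*$ is an $\alpha$-equivalence over $N^*$ if and only if $h$ is one over $N$.*

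2) *In any case, for regular $p\not\perp K$ we have $D_\alpha(h,p)\iff D_\alpha(h^*,p)$.*

*Proof.* We use induction on $\alpha$, proving (1) first.

1) By 1.7(1) and independence, the regular types with $p\not\perp K^*$, $p\perp N^*$ are exactly those with $p\not\perp K$, $p\perp N$. So clause 2.1(2)(b) transfers, by (2) for $\beta<\alpha$.

Let $K^+$ be an enlargement of $K$ over $N$. Then $K^+\downarrow_NN^*$, and therefore $K^+\downarrow_KK^*$. Any prime model $K^{*+}\subseteq M$ over $K^+\cup K^*$ is prime over $K^+\cup N^*$, by 1.11(1). Thus $(N^*,K^{*+})$ is a base change of $(N,K^+)$, and $K^{*+}$ is an enlargement of $K^*$ over $N^*$.

Every enlargement $K^{*+}$ of $K^*$ over $N^*$ arises in this way. Indeed, 1.12(3) with $A=K$ gives an enlargement $K^+$ such that $K^{*+}$ is minimal over $K^+\cup N^*$. It then equals any prime model over $K^+\cup K^*$ inside it.

The same holds in $M'$. An extension of $h$ to $K^+$ has elementary union with $h^*$, and this union extends to $K^{*+}$. An extension of $h^*$ to $K^{*+}$ restricts to $K^+$. Hence clause 2.1(2)(a) transfers, by (1) for $\beta<\alpha$.

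2) Call a member of $\operatorname{Suc}(h,p)$ *free* if it is independent over its base from $K^*$, or from $K'^*$ on the other side. By 1.14(1), $\operatorname{Suc}(h^*,p)$ consists of the base changes of free members. By (1):

- (i) base changes of $\alpha$-similar free members are $\alpha$-similar;
- (ii) a member $\alpha$-similar to a base change of $S$ is a base change of a member $\alpha$-similar to $S$.

For (i), amalgamate the maps and use uniqueness of prime models. For (ii), restrict the map to $S$.

For $\alpha$-closed $\Lambda\subseteq\operatorname{Suc}(h,p)$, let $\Lambda^*$ be the set of base changes of its free members. It is $\alpha$-closed by (ii). Every $\alpha$-closed $\Gamma\subseteq\operatorname{Suc}(h^*,p)$ has this form: let $\Lambda$ be the closure of the set of members with a base change in $\Gamma$, and use (i).

The points in free members of $\Lambda$ are precisely the points of $\Lambda$ independent from $K^*$. Over $K^*$ they have the same span as the points of $\Lambda^*$. So 1.8 gives
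$$\dim(\Lambda_1/\Lambda_2)+\aleph_0=\dim(\Lambda_1^*/\Lambda_2^*)+\aleph_0$$
on each side, as required. $\square_{2.2}$

**2.3 Claim.** *Let $g$ be a global $\alpha$-equivalence and $N\subseteq_{na}K\subseteq_{na}\operatorname{dom}g$. Then $g{\restriction}K$ is a global $\alpha$-equivalence and an $\alpha$-equivalence over $N$.*

*Proof.* Use induction on $\alpha$. The dimension clauses follow from 2.2(2). Given a countable $K^+$ as in the extension clause and $\beta<\alpha$, extend $g$ to a global $\beta$-equivalence whose domain contains $K^+$, and restrict to $K^+$. The other direction is symmetric. $\square_{2.3}$

**2.4 Definition.** Let $h:K\to K'$. Let $e:A\to A'$ be a bijection, where $A,A'$ are either successors of $K,K'$ or singletons consisting of points over them. We say that $h$ *$\beta$-matches* $e$ if $h\cup e$ extends to a $\beta$-equivalence over $K$ on each successor of $K$ containing $A$, and likewise for the inverse maps. For singletons we say that $h$ *$\beta$-matches $x$ with $x'$*. Matchings can be composed and inverted.

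**2.5 Claim.** *Suppose that $h:K\to K'$ $\beta$-matches $x$ with $x'$, that $h^*:K^*\to K'^*$ extends $h$, and that $x\downarrow_KK^*$ and $x'\downarrow_{K'}K'^*$. Then $h^*$ $\beta$-matches $x$ with $x'$.*

*Proof.* A successor $S^*\ni x$ of $K^*$ is a base change of a successor $S\ni x$ of $K$, by 1.14(1). Take a $\beta$-equivalence on $S$ given by the matching. Its range is independent from $K'^*$ over $K'$, so its union with $h^*$ is elementary and extends to $S^*$. Apply 1.12(2) and 2.2(1). The other direction is symmetric. $\square_{2.5}$

In the next claim, hypotheses of rank $<\alpha$ give a conclusion of rank $\alpha$. This gain drives the induction in §3.

**2.6 Addition Claim.** *Let $g:N\to N'$, and let $e_i:A_i\to A'_i$, for $i\in I$, be as in 2.4. Suppose that the $A_i$ are independent over $N$, that every point over $N$ in $M$ forks with their union, and that the same holds for the $A'_i$ in $M'$. Suppose that for each $\beta<\alpha$:*

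- *(a) $D_\beta(g,p)$ holds for every regular $p\not\perp N$;*
- *(b) $g$ $\beta$-matches every $e_i$.*

*Then $g$ is a global $\alpha$-equivalence. So is every $e_i$ which is an $\alpha$-equivalence over $N$ extending $g$.*

*Proof.* For $\beta\le\alpha$, let $G_\beta$ consist of the elementary embeddings $g^+:D\to M'$ extending $g$ for which there are a countable $J\subseteq I$ and successors $N_i\supseteq A_i$ of $N$, for $i\in J$, such that:

- $D\subseteq M$ is prime over $N\cup\bigcup_{i\in J}N_i$;
- $g^+{\restriction}N_i$ is a $\beta$-equivalence over $N$ extending $e_i$.

The domain and range of $g^+$ are na-submodels, by 1.12(2). It suffices to show by induction on $\beta$ that every $g^+\in G_\beta$ is a global $\beta$-equivalence. Fix $\gamma<\beta$.

*Dimensions.* Let $p\not\perp D$ be regular. If $p\not\perp N$, we have $D_\gamma(g,p)$ by (a). Otherwise $p\not\perp N_i$ for some $i\in J$, and we have $D_\gamma(g^+{\restriction}N_i,p)$. In both cases 2.2(2) gives $D_\gamma(g^+,p)$.

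*Extension.* Let $D\subseteq Y\subseteq_{na}M$ with $Y$ countable. For each $i\in I$ choose a component $C_i$ of $M$ at $A_i$ over $N$, containing $N_i$ if $i\in J$. Take $\mathfrak B$ containing all these data, and put
$$D^+=M\cap\mathfrak B,\qquad J^+=I\cap\mathfrak B,\qquad N_i^+=C_i\cap\mathfrak B\quad(i\in J^+).$$
Each $N_i^+$ is a successor of $N$.

The family $\langle N_i^+:i\in J^+\rangle$ satisfies the hypotheses of 1.12(1) inside $D^+$. [Why? An element of $D^+\setminus N$ dominates a point in $M$, by 1.6(1),(2), so it forks with $\bigcup C_i$. By elementarity it forks with $\bigcup N_i^+$. Also, elementarity and superstability give $D^+\downarrow_{N_i^+}C_i$, so 1.12(1)(b) is inherited from $C_i$.]

Apply 1.11 inside $D^+$, with $N_i=N$ for $i\in J^+\setminus J$. By minimality, $D^+$ is prime both over $D\cup\bigcup N_i^+$ and over $N\cup\bigcup N_i^+$.

For $i\in J^+$ choose a $\gamma$-equivalence $h_i$ over $N$ with domain $N_i^+$. If $i\in J$, let it extend $g^+{\restriction}N_i$; this is possible because $N_i^+$ is an enlargement of $N_i$ over $N$. If $i\notin J$, let it extend $g\cup e_i$, using (b).

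The ranges of the $h_i$ are dominated by the $A'_i$, so they are independent over $N'$. Thus $g\cup\bigcup h_i$ is elementary. By 1.11(1), so is $g^+\cup\bigcup h_i$. It extends to an embedding of $D^+$ into $M'$, which belongs to $G_\gamma$. By induction and 2.3, its restriction to $Y$ is a global $\gamma$-equivalence. The other direction is symmetric. $\square_{2.6}$

**2.7 Claim.** *A global $\infty$-equivalence extends to an isomorphism from $M$ onto $M'$.*

*Proof.* Choose $\alpha^*$ such that, among submodels of $M$ and $M'$, every $\alpha^*$-equivalence of either kind is an $\infty$-equivalence. The extension clauses then hold with $\infty$ in place of both $\alpha$ and $\beta$. Below, "closed" and "similar" refer to $\alpha^*$.

Let $g:K\to K'$ be a global $\infty$-equivalence, and let $\Lambda_1,\Lambda_2\subseteq\operatorname{Suc}(g,p)$ be closed. Then $\dim(\Lambda_1/\Lambda_2)$ is exactly the same on the two sides.

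[Why? By $D_{\alpha^*}(g,p)$, only finite lower bounds need checking. Take $n$ members of $\Lambda_1$ in $M$, independent modulo $\Lambda_2$, and extend $g$ to a global $\infty$-equivalence whose domain contains them. By 2.3 their images are in $\Lambda_1$. If the images were dependent modulo finitely many members of $\Lambda_2$, we could extend again to put these in the range. Their preimages would be in $\Lambda_2$, a contradiction.]

Well order the similarity classes and choose adapted bases on both sides. Do this for each non-orthogonality class of $p$. We obtain maximal independent families $\langle S_i\rangle$ and $\langle S'_i\rangle$ of successors of $K$ and $K'$, with $\infty$-equivalences $e_i:S_i\to S'_i$ over $K$ extending $g$. A successor containing $S_i$ is an enlargement of it, so $g$ $\beta$-matches $e_i$ for all $\beta$. By 2.6, each $e_i$ is a global $\infty$-equivalence.

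We can therefore iterate the construction through $\omega$ levels, starting from the given map. At nodes other than the root we retain only the classes $p$ orthogonal to the parent. This produces maximal trees in $M$ and $M'$ as in 1.7(2), with coherent isomorphisms between corresponding nodes. The trees are independent, so the union of these maps is elementary. It extends to an embedding of $M$ into $M'$ by primeness, and the embedding is onto by minimality. $\square_{2.7}$

## §3 Limits of positions

Fix a finitary system $F$ between $M^1$ and $M^2$.

**3.1 Definition.** 1) Let $\mathfrak B$ contain the models, the hull functions and $F$. Let $s_0\le s_1\le\cdots$ be members of $F\cap\mathfrak B$, and write $\bar a^\ell_n,L_n,\ldots$ for their entries. Suppose that each element of $N^\ell=M^\ell\cap\mathfrak B$ occurs in some $\bar a_n^\ell$, and that each element of $\bigcup L_n$ occurs in some $\bar c_n$.

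Then $u^\ell=\bigcup_nu^\ell_n$ is an isomorphism from $N^\ell$ onto $\bigcup L_n$. We call
$$g=(u^2)^{-1}u^1:N^1\to N^2$$
a *limit*. By 1.4(2)(a),(b), elementarity and bookkeeping, such a sequence exists for every such $\mathfrak B$ and every $s_0\in F\cap\mathfrak B$.

2) For $s\in F$, two elements of the disjoint union $X^1_s\sqcup X^2_s$ are *connected* if they are equal or are joined by a finite chain of $F$-links.

3) A *placement for $x\in X^\ell_s$* is an elementary map $k:L_s\to M^\ell$ such that $ku^\ell_s=\mathrm{id}$, $k(L_s)\subseteq_{na}M^\ell$, and $x\downarrow_{\bar a^\ell_s}k(L_s)$.

**3.2 Claim.** *Assume that every limit is a global $\beta$-equivalence. Let $s\in F$, let $x,x'$ be connected, and let $k,k'$ be any placements for them. Then $k'k^{-1}$ $\beta$-matches $x$ with $x'$.*

*Proof.* Write $L=L_s$, and let $H$ be the hull $H^\ell(\bar a^\ell_s)$ on the side of $x$.

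*Case 1: $x=x'$.* The identity of $H$ $\beta$-matches $x$ with itself, and $k'k^{-1}$ extends it. Apply 2.5.

*Case 2: $x,x'$ are linked, as witnessed by $t$.* Say $x\in M^1$. By symmetry it is enough to treat a successor $S\ni x$ of $k(L)$. By 1.14(1), $S$ is a base change of a successor $S_0\ni x$ of $H$.

Take a limit $g$ starting from $t$, with $S_0\in\mathfrak B$, and put
$$k_0=(u^1)^{-1}{\restriction}L,\qquad k'_0=(u^2)^{-1}{\restriction}L.$$
Their ranges are na-submodels, because $L\subseteq_{na}\bigcup L_n$. By the definition of a link, they are placements for $x$ and $x'$. Moreover $gk_0=k'_0$ and $g(x)=x'$. We now compose three maps.

- We have $S_0\downarrow_Hk_0(L)$, so $\mathrm{id}_{S_0}\cup k_0k^{-1}$ is elementary. Extend it to an isomorphism from $S$ onto some $S_1\subseteq\operatorname{dom}g$. By 1.12(2) and 2.2(1), this is a $\beta$-equivalence over $k(L)$. It fixes $x$.
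- By the assumption and 2.3, $g{\restriction}S_1$ is a $\beta$-equivalence over $k_0(L)$. It sends $x$ to $x'$.
- By Case 1, $k'(k'_0)^{-1}$ extends to a $\beta$-equivalence on $g(S_1)$ which fixes $x'$.

The composite is as required.

*Case 3: the general case.* By the construction in Case 2, each member of a chain of links has a placement. Choose one for each intermediate member and compose the matchings. $\square_{3.2}$

**3.3 Main Claim.** *Every limit is a global $\alpha$-equivalence, for every ordinal $\alpha$.*

*Proof.* We use induction on $\alpha$, for all limits simultaneously. Let $g$, $\mathfrak B$ and $\langle s_n\rangle$ be as in 3.1. Put
$$X^\ell_n=X^\ell_{s_n},\qquad P^\ell_n=\{x\in X^\ell_n:x\downarrow_{\bar a^\ell_n}N^\ell\}.$$
The sets $P^\ell_n$ increase with $n$. By superstability, their union is the set of all points over $N^\ell$ in $M^\ell$.

The map $(u^\ell)^{-1}{\restriction}L_n$ is a placement for every member of $P^\ell_n$. So the induction hypothesis, 3.2 and 2.5 give:

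> $(\oplus)$ If $\beta<\alpha$ and $x,x'\in P^1_n\sqcup P^2_n$ are connected at $s_n$, then the appropriate one of $\mathrm{id}_{N^1},\mathrm{id}_{N^2},g,g^{-1}$ $\beta$-matches $x$ with $x'$.

We check the hypotheses of 2.6.

*First: $D_\beta(g,p)$ holds for $\beta<\alpha$.* By 1.14(2), applied on both sides, there is $n$ such that each member of $\operatorname{Suc}(g,p)$ meets the set $P^\ell_n$ on its side.

Let $\Lambda_1,\Lambda_2$ be $\beta$-closed, and let $Y_i\subseteq P^1_n\sqcup P^2_n$ be the set of points lying in members of $\Lambda_i$. On each side, $Y_i$ has the same span as $\Lambda_i$. By $(\oplus)$, an element of $P^1_n\sqcup P^2_n$ connected to a member of $Y_i$ belongs to $Y_i$.

Colour $X^1_n\sqcup X^2_n$ as follows. The connected classes meeting $Y_2$ get colour $0$, the other classes meeting $Y_1$ get colour $1$, and the rest get colour $2$. On $P^\ell_n$, over $N^\ell$, the dimension of colour $1$ modulo colour $0$ is $\dim(\Lambda_1/\Lambda_2)$. By 1.4(2)(c) and 1.8, these dimensions agree on the two sides after adding $\aleph_0$.

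*Second: there are matched bases.* Let $O^\ell_0=\emptyset$, and for $n>0$ let
$$O^\ell_n=\{x\in X^\ell_n:x\downarrow_{\bar a^\ell_{n-1}}\bar a^\ell_n\}.$$
Thus $O^\ell_n\cap P^\ell_n=P^\ell_{n-1}$, where $P^\ell_{-1}=\emptyset$. Linked points have corresponding types over the tuples $\bar a^\ell_n$, so $O^1_n\sqcup O^2_n$ is a union of connected classes.

Give this union colour $0$, and give the other connected classes distinct positive colours. Choose adapted bases. By 1.4(2)(c), we obtain bases $Z^\ell_n$ of $X^\ell_n$ modulo $O^\ell_n$, and a bijection $j_n$ between co-countable subsets of $Z^1_n$ and $Z^2_n$, such that $x$ and $j_n(x)$ are always connected.

For each $n$ we can make these choices in $\mathfrak B$. The two countable exceptional sets are then contained in $\mathfrak B$, so $j_n$ maps $Z^1_n\setminus\mathfrak B$ onto $Z^2_n\setminus\mathfrak B$. We also have:

> $(\otimes)$ If $Y\subseteq X^\ell_n$ has a basis $B\in\mathfrak B$, then $B\setminus\mathfrak B$ is a basis of $Y\cap P^\ell_n$ over $N^\ell$.

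[Why? Write $\bar a=\bar a^\ell_n$. By superstability and elementarity, $N^\ell$ is independent from $B$ over $\bar a\cup(B\cap\mathfrak B)$. As $B$ is independent, $(B\setminus\mathfrak B)\downarrow_{\bar a}N^\ell$. So $B\setminus\mathfrak B$ is contained in $P^\ell_n$ and independent over $N^\ell$. If some $x\in Y\cap P^\ell_n$ were independent from it over $N^\ell$, we would have $x\downarrow_{\bar a}N^\ell B$, contrary to the maximality of $B$.]

Apply $(\otimes)$ to a basis of $O^\ell_n$ in $\mathfrak B$, and to its union with $Z^\ell_n$. It follows that, over $N^\ell$, the set $Z^\ell_n\setminus\mathfrak B$ is a basis of $P^\ell_n$ modulo $P^\ell_{n-1}$. Hence the disjoint union
$$Z^\ell=\bigcup_n(Z^\ell_n\setminus\mathfrak B)$$
is a basis of all the points over $N^\ell$. The $j_n$ combine to a bijection $j:Z^1\to Z^2$. By $(\oplus)$, $g$ $\beta$-matches $x$ with $j(x)$ for every $x\in Z^1$ and $\beta<\alpha$.

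Now 2.6 shows that $g$ is a global $\alpha$-equivalence. $\square_{3.3}$

**3.4 Proof of Theorem 1.5.** One direction is 1.9. For the other, let $s$ belong to a finitary system and take a limit starting from $s$. It sends $\bar a^1_s$ to $\bar a^2_s$. By 3.3 it is a global $\infty$-equivalence, and by 2.7 it extends to an isomorphism. $\square_{1.5}$

## §4 Absoluteness

**4.1 Theorem.** *Let $V_1\subseteq V_2$ be transitive models of ZFC with the same cardinals and the same reals. In $V_1$, let $T$ be countable and classifiable, and let $M^1,M^2$ be models of $T$. If $f\in V_2$ is an isomorphism from $M^1$ onto $M^2$, then there is such an isomorphism in $V_1$. It can be chosen to agree with $f$ on any given finite set.*

*Proof.* Pass to the $eq$-expansions and choose hull functions in $V_1$. They remain hull functions in $V_2$.

The two universes have the same hereditarily countable sets, and the same functions between sets which are countable in $V_1$. So they have the same positions, with the same order. They also agree on independence and on weight one, as these can be tested in countable models.

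In $V_1$ define a decreasing sequence of sets of positions. Let $F_0$ be the set of all positions, let
$$F_{\alpha+1}=\{s\in F_\alpha:s\text{ is }F_\alpha\text{-good}\},$$
and take intersections at limit stages. The sequence stabilizes at some set $F_\infty$.

In $V_2$ let $F_f$ be the system of 1.9. We show by induction that $F_f\subseteq F_\alpha$. Only the successor step needs an argument. So suppose $F_f\subseteq F_\alpha$ and $s\in F_f$. Clauses (a) and (b) of $F_\alpha$-goodness are witnessed by members of $F_f$.

For (c), let $c^1,c^2\in V_1$ be colourings which agree on $F_\alpha$-linked points. They agree on $F_f$-linked points, so $d(X^1_s,c^1)\approx d(X^2_s,c^2)$ holds in $V_2$. An adapted basis in $V_1$ remains one in $V_2$, and cardinalities are unchanged. Hence the two universes compute the same dimension functions, and the relation $\approx$ holds in $V_1$. Thus $s\in F_{\alpha+1}$.

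So $F_\infty\supseteq F_f$ is nonempty, and it is a finitary system in $V_1$. Apply 1.5 in $V_1$ to a member with tuples $(\bar a,f(\bar a))$, where $\bar a$ lists the given finite set. $\square_{4.1}$

**4.2 Conclusion.** *A forcing which preserves cardinals and adds no real cannot make two non-isomorphic models of a countable classifiable theory isomorphic, even if it changes cofinalities.*

## Appendix

Each hypothesis of 4.1 is needed. For cardinals, consider the theory of an infinite set. For theories which are not classifiable, the failure of $(*)$ for suitable $V_1,V_2$ is known; see the appendix of [Sh:401] and [HHR].

That new reals matter for some classifiable theories was shown in [BLSh]. The following example, which uses almost disjoint coding, shows that they matter even for a shallow $\aleph_0$-stable theory with NDOP.

The theory has an infinite sort $C$ and, for each $\nu\in{}^{\omega>}2$, a two-element sort $S_\nu$, a sort $D_\nu$, and a map $D_\nu\to C\times S_\nu$ all of whose fibres are infinite. Write $S_\nu=\{s^0_\nu,s^1_\nu\}$; these elements are not named in the language.

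For $E\subseteq{}^\omega2$ define a model $M_E$ as follows. Its sort $C$ consists of the pairs $(r,t)\in{}^\omega2\times{}^\omega2$ such that $t$ is eventually $1$ if $r\in E$, and eventually $0$ otherwise. The fibres over the pairs $\big((r,t),s^{t(n)}_{r\restriction n}\big)$, for $n<\omega$, have size $\aleph_1$. All other fibres are countable.

In any extension preserving $\aleph_1$, we have $M_E\cong M_\emptyset$ exactly when there is $w:{}^{\omega>}2\to2$ such that, for every $r$ of the ground model, $w(r{\restriction}n)$ is eventually equal to the truth value of $r\in E$. Here $w$ records which sorts $S_\nu$ the isomorphism flips. If $E$ is not Borel, the ground model has no such $w$.

To add one, force with pairs $(w,R)$, where $w:{}^{n>}2\to2$ for some $n$, and $R$ is a finite set of branches with distinct restrictions to $n$. An extension increases $w$ and $R$, and its new values along each branch $r$ of the old $R$ must be the truth value of $r\in E$. Finitely many conditions with the same $w$, and the same assignment of truth values to the nodes $r{\restriction}n$, have a common extension. So the forcing is $\sigma$-centered and preserves cardinals. Any branch can be added to a condition after increasing $n$, so the generic $w$ is as required.

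## References

[BLSh] J. T. Baldwin, M. C. Laskowski and S. Shelah, Forcing isomorphism, *J. Symbolic Logic* 58 (1993), 1291–1301.

[BH] E. Bouscaren and E. Hrushovski, Classifiable theories without finitary invariants, *Ann. Pure Appl. Logic* 142 (2006), 296–320.

[BeSh] S. Buechler and S. Shelah, On the existence of regular types, *Ann. Pure Appl. Logic* 45 (1989), 277–308.

[HHL1] B. Hart, E. Hrushovski and M. C. Laskowski, The uncountable spectra of countable theories, *Ann. of Math.* 152 (2000), 207–257.

[HHL2] B. Hart, E. Hrushovski and M. C. Laskowski, Unique decomposition in classifiable theories, *J. Symbolic Logic* 67 (2002), 61–68.

[HHR] T. Huuskonen, T. Hyttinen and M. Rautila, On potential isomorphism and non-structure, *Arch. Math. Logic* 43 (2004), 85–120.

[Pi] A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.

[Sh:c] S. Shelah, *Classification Theory and the Number of Nonisomorphic Models*, second edition, North-Holland, 1990.

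[Sh:401] S. Shelah, Characterizing an $\aleph_\epsilon$-saturated model of superstable NDOP theories by its $L_{\infty,\aleph_\epsilon}$-theory, arXiv:math/9609215.

[Sh:1261] S. Shelah, Twins: non-isomorphic models forced to be isomorphic, Part I, arXiv:2505.02088.
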